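\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Weakening the Coprimality Hypothesis in Dornhoff's Theorem on Monomial Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite monomial group and let $N$ be a normal subgroup of $G$. Dornhoff proved that $N$ is monomial when $|N|$ and $|G:N|$ are coprime. We show that the natural relaxations of this condition on $N$ fail at every odd prime $r$. We construct a monomial group $G$ with a characteristic subgroup $N$ of index $r$, such that $N$ has elementary abelian Sylow $r$-subgroups, no quotient of order $r$, and a non-monomial irreducible character of degree prime to $r$. It follows that every integer greater than one is the index of a non-monomial normal subgroup of a monomial group. On the other hand, $N$ is monomial whenever $G$ itself has abelian Sylow subgroups at the primes dividing $|G:N|$.
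\end{abstract}

\tableofcontents

\section{Introduction}

A basic problem in character theory is to decide which properties of the irreducible characters of a finite group survive restriction to a normal subgroup. The property that concerns us here is that of being \emph{monomial}, that is, induced from a linear character of a subgroup. A finite group all of whose irreducible complex characters are monomial is called an \emph{M-group}. Such groups are solvable by Taketa's theorem \cite[Corollary 5.13]{Isaacs:book}.

In 1967, Dornhoff proved that normal Hall subgroups of M-groups are M-groups, and asked whether the same holds for every normal subgroup $N$ of an M-group $G$ \cite{Dornhoff}. Dade \cite{Dade:1973} and van der Waall \cite{Waall} answered this negatively with a group of order $2^9\cdot 7$. In their example both $|N|$ and $|G:N|$ are even, and later work has concentrated on the two cases that it leaves open: odd order and odd index. The evidence has been positive. Isaacs showed that in either case the primitive characters of $N$ are linear \cite{Isaacs:1981,Isaacs:1984}. Dade treated the normal constituents of monomial characters of odd prime power degree \cite{Dade:1981}, and Loukaki proved that $N$ is an M-group when $|G|$ is odd and has two prime divisors \cite{Loukaki:thesis,Loukaki:ext}.

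In this paper we consider the case of odd index, one prime at a time. Suppose that $|G:N|$ is a prime $r$. Dornhoff's hypothesis says that a Sylow $r$-subgroup of $N$ is trivial. One might hope that it is unnecessary for suitable $r$, or that it suffices for this Sylow subgroup to be abelian. Failing that, one might expect $\psi\in\Irr(N)$ to be monomial when $r$ divides neither its degree nor its determinantal order, since this condition often replaces the Hall property in Clifford theory. Our main result (Theorem~\ref{th:main}) shows that all of these statements are false for every odd prime $r$, and that a single example refutes them simultaneously. We complement it with a positive result (Theorem~\ref{th:abelian}): it does suffice for the Sylow $r$-subgroups of $G$, rather than those of $N$, to be abelian.

The examples come from a general construction. Its input is a datum $\Psi=(T,\kappa,\Omega)$, made of a finite group $T$, a sign character $\kappa$ of $T$ and a $T$-set $\Omega$. Its output is a group $G(\Psi)$ that maps onto $T$. The main axiom asks that each irreducible character of $T$ which is fixed by multiplication by $\kappa$ be induced from a linear character of a subgroup with a fixed point on $\Omega$. We prove that $G(\Psi)$ is then an M-group (Theorem~\ref{th:Mgroup}). This axiom need not pass to a normal subgroup $T_0$ of $T$, and we give conditions under which its failure produces a non-monomial character of the preimage of $T_0$ (Theorem~\ref{th:nonmonomial}). The problem is thereby transferred to $T$, where it can be solved by an abelian-by-supersolvable group.

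Two ingredients of the construction are borrowed. The link between monomial characters and invariant Lagrangian subspaces is classical, and is central to \cite{Dade:1981,Isaacs:1981}. From the example of Dade and van der Waall we take the device of an involution which destroys such subspaces over $\F_2$, and whose commutators lie in the centre of an extraspecial $2$-group. What we add is a Heisenberg group of odd order, together with induced modules that rule out all of its invariant polarizations unless there is a fixed point on $\Omega$.

Our groups have even order. We do not settle Dornhoff's question for normal subgroups of odd order, which remains open.

Section~\ref{sec:notation} collects what we need about monomial characters and symplectic modules. The datum and the group $G(\Psi)$ are defined in Section~\ref{sec:construction}. We prove that $G(\Psi)$ is an M-group in Section~\ref{sec:monomial}, and find non-monomial characters of its subgroups in Section~\ref{sec:subgroups}. The applications to normal subgroups of prime index are given in Section~\ref{sec:prime}.

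\section{Notation and Background}\label{sec:notation}

We first fix our conventions on characters. We then record some elementary facts about symplectic modules in characteristic two, which will decide whether the characters we meet are monomial.

\subsection{Monomial Characters}

We write $\varphi^G$ for an induced character, $\chi_H$ for a restriction, and $G_x$ for the stabilizer of a point or a character $x$. We use freely the Clifford correspondence, Gallagher's theorem, and the fact that an invariant irreducible character of a normal Hall subgroup extends \cite[6.11, 6.17 and 8.16]{Isaacs:book}.

\begin{lemma}\label{lem:Mcriterion}
Let $G=A\rtimes H$ be solvable, with $A$ abelian. Assume that $H$ has a normal subgroup with abelian Sylow subgroups and supersolvable quotient. Then $G$ is an M-group.
\end{lemma}

\begin{proof}
The assumption on $H$ passes to its subgroups, so all of them are M-groups by Huppert's theorem \cite[Theorems 6.22 and 6.23]{Isaacs:book}. Each $\lambda\in\Irr(A)$ extends to a linear character $\hat\lambda$ of $AH_\lambda$, and every irreducible character of $G$ has the form $(\hat\lambda\rho)^G$ with $\rho\in\Irr(H_\lambda)$. Since $\rho$ is monomial, so is this character.
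\end{proof}

\subsection{Symplectic Modules}

A \emph{symplectic module} for a finite group $H$ is a finite $\F_2H$-module with an invariant nondegenerate alternating form. It is \emph{hyperbolic} for a subgroup of $H$ if that subgroup stabilizes a Lagrangian subspace. Orthogonal sums and tensor products of symplectic modules are symplectic. So are induced modules, where the translates of the inducing module are declared orthogonal.

\begin{lemma}\label{lem:hyperbolic}
\leavevmode
\begin{enumerate}
\item[1)] Every symplectic module for a $2$-group is hyperbolic.
\item[2)] Hyperbolicity is preserved by orthogonal sums, by induction, and by tensoring with an arbitrary symplectic module.
\item[3)] Let $V$ be hyperbolic for $H$, and suppose that the operator defined by $h\in H$ is conjugate to its inverse under $H$. Then $\tr(h|V)=0$ in $\F_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1), choose a fixed vector $v\neq0$ and apply induction to $v^\perp/\langle v\rangle$. For 2), apply the same operations to the invariant Lagrangians. For 3), let $L$ be an invariant Lagrangian. Then $V/L$ is dual to $L$, and so $\tr(h|V)=\tr(h|L)+\tr(h^{-1}|L)=0$.
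\end{proof}

Call a prime $s$ \emph{admissible} if $s\equiv1\pmod 4$ and $2$ has odd order modulo $s$.

\begin{lemma}\label{lem:primes}
There are infinitely many admissible primes.
\end{lemma}

\begin{proof}
The odd primes modulo which $2$ has odd order have Dirichlet density $7/24$ \cite{Hasse}. Since $2$ is a square modulo such a prime, it is congruent to $\pm1$ modulo $8$. The primes congruent to $-1$ modulo $8$ only have density $6/24$.
\end{proof}

Let $s$ be admissible and let $\mu_4\leq\F_s^\times$ be the subgroup of order four. The affine group $\F_s\rtimes\mu_4$ permutes $\F_s$. Let $D$ be the space of functions $\F_s\to\F_2$ whose values sum to zero. With the standard dot product, $D$ is a symplectic module of dimension $s-1$.

\begin{lemma}\label{lem:D}
A nontrivial translation has trace $1$ on $D$ and fixes no nonzero vector. The module $D$ is hyperbolic for every subgroup of $\F_s\rtimes\mu_4$ that does not contain $\F_s\rtimes\{\pm1\}$.
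\end{lemma}

\begin{proof}
The permutation module is the direct sum of $D$ and the constants. On it, a nontrivial translation has trace $0$ and fixes only the constants. This gives the first statement.

A subgroup as in the second statement is a $2$-group or is $\F_s$. In the first case we apply Lemma~\ref{lem:hyperbolic}. In the second, $D$ is the sum of all nontrivial irreducible modules, each taken once. None of them is self-dual, because $-1$ is not a power of $2$ modulo $s$. Choosing one member from each dual pair gives an invariant Lagrangian.
\end{proof}

\section{Constructing the Groups}\label{sec:construction}

This section introduces the datum $\Psi$ and builds the group $G(\Psi)$ from it. We then describe the irreducible characters of $G(\Psi)$ that are nontrivial on a certain central involution.

\subsection{The Datum}

\begin{definition}\label{def:datum}
Let $T$ be a finite solvable group, $\kappa:T\to\{\pm1\}$ a homomorphism, and $\Omega$ a nonempty finite $T$-set. We call $\Psi=(T,\kappa,\Omega)$ a datum if the following axioms hold.
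\begin{enumerate}
\item[D1)] $T$ has a normal subgroup $T_*$ of odd order, with abelian Sylow subgroups, such that $T/T_*$ is supersolvable.
\item[D2)] The stabilizer of every point of $\Omega$ has odd order.
\item[D3)] Every $\tau\in\Irr(T)$ with $\tau\kappa=\tau$ is induced from a linear character of a subgroup that fixes a point of $\Omega$.
\end{enumerate}
\end{definition}

We fix a datum $\Psi$ until the end of Section~\ref{sec:subgroups}. By Lemma~\ref{lem:primes}, we may also fix an admissible prime $s>|\Omega|+2|T|$. In particular, $s$ does not divide $|T|$.

\subsection{Constructing $G(\Psi)$}\label{sec:steps}

The construction has four steps.

\textbf{Step 1 (the Heisenberg group):} Let $A$ and $B$ be two copies of $\F_s^\Omega$, paired by the dot product. Let $J=A\times B\times\F_s$, with multiplication
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+b\cdot a').$$
This is an extraspecial group. We write $Z$ for its centre and regard $A$ and $B$ as subgroups, so that $J/Z=A\oplus B$ is a symplectic space over $\F_s$.

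The group $T$ acts on $J$ by permuting coordinates. Let $\iota$ generate $\mu_4$, and let an element $w$ of order four act by $(a,b,c)\mapsto(\iota a,\iota b,-c)$. We set
$$Y=J\rtimes(T\times\langle w\rangle),$$
and extend $\kappa$ to $Y$ by $\kappa(J)=1$ and $\kappa(w)=-1$.

\textbf{Step 2 (the modules $W_A$ and $W_B$):} For $\omega\in\Omega$, let $A_\omega\subset A$ be the hyperplane of vectors vanishing at $\omega$, and let $B_\omega\subset B$ be the line of vectors supported at $\omega$. For an involution $\rho\in T$, let $A^\pm_\rho$ and $B^\pm_\rho$ be its eigenspaces. By Axiom D2, $\rho$ has no fixed point on $\Omega$, so these have dimension $|\Omega|/2$.

We call all the subspaces just defined \emph{special}. A vector of $A$ or $B$, or the line it spans, is \emph{generic} if it lies in no special subspace. Genericity is preserved by $T$, and the stabilizer in $T$ of a generic line has odd order. Each of $A$ and $B$ has fewer than $s$ special subspaces, and a vector space over $\F_s$ is not a union of fewer than $s$ proper subspaces. Hence
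\begin{equation}\label{eq:generic}
\text{a subspace with no generic vector lies in a special subspace.}
\end{equation}

Consider the quotient $Y_A=Y/ZB=A\rtimes(T\times\langle w\rangle)$. For a line $\ell\subset A$, a choice of basis identifies $\ell\langle w\rangle$ with $\F_s\rtimes\mu_4$. We define
$$W_A=\bigoplus_\ell\Ind_{\ell\langle w\rangle}^{Y_A}D,$$
where $\ell$ runs through representatives of the $T$-orbits of generic lines in $A$. We define $W_B$ in the same way from $Y_B=Y/ZA$ and the generic lines in $B$. Both are symplectic modules for $Y$ by inflation.

\textbf{Step 3 (the involution):} Let $C=C_1\times C_2$, where $C_j=\langle c_j\rangle$ has order $s$, and let $z$ have order two. We form
$$\widetilde U=(C\times\langle z\rangle\times Y)\rtimes\langle t\rangle,$$
where the involution $t$ inverts $C$, centralizes $z$, and sends $y\in Y$ to $y$ if $\kappa(y)=1$ and to $yz$ if $\kappa(y)=-1$. We set
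$$U=\widetilde U/\langle z\rangle=C\langle t\rangle\times Y.$$
The preimage in $\widetilde U$ of a subgroup $H\leq U$ is denoted by $\widetilde H$. We view $C\times Y$ as a subgroup of both $U$ and $\widetilde U$.

Let $D_j$ be the inflation of $D$ along $C\langle t\rangle\to C_j\langle t\rangle\simeq\F_s\rtimes\{\pm1\}$. We obtain a symplectic module for $U$,
$$V=(D_1\otimes W_A)\oplus(D_2\otimes W_B),$$
and we write $\dim V=2n$. A tensor product of two symplectic spaces over $\F_2$ carries a unique quadratic form that polarizes to the product form and vanishes on pure tensors. It is of plus type, since the product of a Lagrangian with the other factor is totally singular. Thus $V$ has a $U$-invariant quadratic form of plus type, and we have a homomorphism $U\to\mathrm O(V)$.

\textbf{Step 4 (the extraspecial $2$-group):} Let $E$ be the extraspecial $2$-group attached to this quadratic form, so that $E/Z(E)=V$ and $\mathrm{Out}(E)=\mathrm O(V)$ \cite{Winter}. As the form is of plus type, the unique faithful irreducible character $\theta$ of $E$ is afforded by real orthogonal matrices of size $2^n$. We identify $E$ with this matrix group and let $\mathcal C$ be its normalizer in $\mathrm O_{2^n}(\mathbb R)$.

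Every automorphism of $E$ fixes $\theta$. By Schur's lemma it is therefore induced by an orthogonal matrix, which is unique up to sign. So $\mathcal C$ is finite and $\mathcal C/E=\mathrm O(V)$. We define
$$G=G(\Psi)=\big(\mathcal C\times_{\mathrm O(V)}\widetilde U\big)\big/\langle(-1,z)\rangle.$$
Then $E$ is a normal subgroup of $G$ and $G/E=U$. The central involution of $E$ is the image of $(1,z)$, and we denote it again by $z$. For $H\leq U$, we write $G[H]$ for the preimage of $H$ in $G$.

\subsection{Genuine Characters}

A character of $\widetilde H$ or of $G[H]$ is called \emph{genuine} if $z$ acts as $-1$. Given a genuine character $\beta$ of $\widetilde H$, the formula $\Theta(\beta)(x,u)=\tr(x)\beta(u)$ defines a genuine character of $G[H]$ of degree $2^n\beta(1)$.

\begin{lemma}\label{lem:Theta}
The map $\Theta$ is a bijection between the genuine irreducible characters of $\widetilde H$ and those of $G[H]$, and it commutes with induction. If $\beta$ is linear and $V$ is hyperbolic for $H$, then $\Theta(\beta)$ is monomial.
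\end{lemma}

\begin{proof}
The group $\mathcal C\times_{\mathrm O(V)}\widetilde H$ has $E$ as a normal subgroup with quotient $\widetilde H$, and $(x,u)\mapsto\tr(x)$ extends $\theta$. By Gallagher's theorem, its irreducible characters over $\theta$ are the products $\tr(x)\beta(u)$ with $\beta\in\Irr(\widetilde H)$, and these are distinct. Such a product factors through $G[H]$ exactly when $\beta$ is genuine. Every genuine irreducible character of $G[H]$ lies over $\theta$, so $\Theta$ is a bijection. The projection formula shows that it commutes with induction.

Now let $\beta$ be linear, and let $E_1\leq E$ be the preimage of an $H$-invariant Lagrangian. Then $E_1$ is abelian and normal in $G[H]$, and $\Theta(\beta)_{E_1}=\theta_{E_1}$ is a sum of $2^n$ distinct linear characters. The Clifford correspondent of $\Theta(\beta)$ over any one of them is therefore linear.
\end{proof}

The modules $W_A$ and $W_B$ were designed to have the following two properties. The first will be used to prove that characters are monomial, and the second to prove that they are not.

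\begin{lemma}\label{lem:W}
The following statements hold, as do their analogues for $B$.
\begin{enumerate}
\item[1)] Let $H\leq Y$. Suppose that the image of $H$ in $Y_A$ contains no generic line of $A$, or that $H$ does not meet the coset $Jw^2$. Then $W_A$ is hyperbolic for $H$.
\item[2)] If $a\in A$ is generic, then $\tr(a|W_A)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1), let $\overline H$ be the image of $H$ in $Y_A$. By the Mackey decomposition, the restriction of $W_A$ to $\overline H$ is an orthogonal sum of modules induced from conjugates of $D$, restricted to the groups $\overline H\cap x\ell\langle w\rangle x^{-1}$. The group $x\ell\langle w^2\rangle x^{-1}$ contains a generic line and an element of $Aw^2$, so it does not lie in $\overline H$. We conclude by Lemmas~\ref{lem:D} and \ref{lem:hyperbolic}.

For 2), a coset $x\ell\langle w\rangle$ is fixed by $a$ exactly when $x^{-1}ax\in\ell$. In that case it contributes $1$ to the trace, by Lemma~\ref{lem:D}. Fixed cosets only occur when $\ell$ represents the orbit of the line through $a$, and then there are $|A:\ell|\cdot|T_\ell|$ of them. This number is odd.
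\end{proof}

\section{Monomiality of $G(\Psi)$}\label{sec:monomial}

The purpose of this section is to show that the construction always produces an M-group.

\begin{theorem}\label{th:Mgroup}
For every datum $\Psi$, the group $G=G(\Psi)$ is an M-group.
\end{theorem}

We divide the proof into three propositions. The first deals with the characters that are not genuine. The second prepares for the third, which deals with the genuine ones.

Set $P_1=C_1ZA$, $P_2=C_2B$ and $X=\langle t\rangle\times T\times\langle w\rangle$, all viewed inside $U$. The groups $P_1$ and $P_2$ are abelian and normalized by $X$. The group $P=P_1\rtimes P_2=C\times J$ is a normal Sylow $s$-subgroup of $U$, and $U=P\rtimes X$.

\begin{proposition}\label{prop:nongenuine}
The group $G/\langle z\rangle$ is an M-group.
\end{proposition}

\begin{proof}
This group has $V$ as an abelian normal subgroup with quotient $U$. Let $\chi$ be an irreducible character lying over a linear character $v$ of $V$. Then $\chi$ is induced from an irreducible character of the stabilizer of $v$, and this character factors through a central extension $\Gamma$ of $U_v$ by $V/\ker v$. It suffices to show that $\Gamma$ is an M-group.

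The group $P_2$ acts trivially on the first summand of $V$, and $P_1$ acts trivially on the second. Hence $P_v=(P_1)_v(P_2)_v$. After conjugating $v$, we may assume that $X$ contains a Hall $s'$-subgroup of $U_v$. Then
$$U_v=(P_1)_v\rtimes H,\qquad H=(P_2)_vX_v.$$
Since $|V/\ker v|\leq2$, the group $(P_1)_v$ lifts to an abelian normal subgroup of $\Gamma$, which is complemented by the preimage of $H$.

By Axiom D1, $H\cap P_2T_*$ is a normal subgroup of $H$ of odd order, with abelian Sylow subgroups and supersolvable quotient. Its preimage in $\Gamma$ again has abelian Sylow subgroups. Thus Lemma~\ref{lem:Mcriterion} applies to $\Gamma$.
\end{proof}

Lemma~\ref{lem:Mcriterion} also shows that $JX'=ZA\rtimes BX'$ is an M-group for every subgroup $X'$ of $T\times\langle w\rangle$. In particular, $Y$ is an M-group. For some of its characters we need control over the inducing subgroup.

\begin{proposition}\label{prop:Y}
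Let $\xi\in\Irr(Y)$ satisfy $\xi\kappa=\xi$. Then $\xi$ is induced from a linear character of a subgroup $H\leq\ker\kappa$ for which $W_A$ and $W_B$ are both hyperbolic.
\end{proposition}

\begin{proof}
The element $w$ is central in $Y/J$ and $\kappa(w)=-1$, so no irreducible character of $Y/J$ is fixed by multiplication by $\kappa$. Hence $J\not\leq\ker\xi$, and there are two cases.

\textit{Case 1 ($Z\leq\ker\xi$):} As $\xi\kappa=\xi$, the character $\xi$ is induced from an irreducible character of $\ker\kappa$. The latter lies over a nontrivial linear character $\mu$ of $J$, and so is induced from the stabilizer of $\mu$ in $\ker\kappa$. This stabilizer has the form $JX'$ with $X'\leq T\times\langle w\rangle$, and is therefore an M-group. Hence $\xi$ is induced from a linear character of some $H\leq JX'$.

Since $w^2$ inverts $\mu$, we have $w^2\notin X'$. So $H$ does not meet $Jw^2$, and Lemma~\ref{lem:W} applies.

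\textit{Case 2 ($Z\not\leq\ker\xi$):} Here $\xi$ lies over a faithful $\eta\in\Irr(J)$, of degree $s^{|\Omega|}$. Because $\eta$ is determined by its central character, its stabilizer is $J(T\times\langle w^2\rangle)$. Let $\hat\eta$ be an extension of $\eta$ to this group. We have
$$\xi=\big(\hat\eta\cdot(\tau\times\epsilon)\big)^Y$$
for unique $\tau\in\Irr(T)$ and $\epsilon\in\Irr(\langle w^2\rangle)$. By uniqueness, $\tau\kappa=\tau$. Axiom D3 then gives $\tau=\lambda^T$, where $\lambda$ is a linear character of a subgroup $T_1$ fixing a point $\omega$. Setting $X_1=T_1\times\langle w^2\rangle$, we see that $\xi$ is induced from the character $\xi_1=\hat\eta_{JX_1}\cdot(\lambda\times\epsilon)$, which extends $\eta$.

The group $J_\omega=Z\times A_\omega\times B_\omega$ is a maximal abelian subgroup of $J$ and is normal in $JX_1$. The restriction of $\eta$ to $J_\omega$ contains each extension of the central character exactly once. The extension that is trivial on $A_\omega B_\omega$ has stabilizer $H=J_\omega X_1$ in $JX_1$. Thus $\xi_1$, and hence $\xi$, is induced from a linear character of $H$.

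We have $H\leq\ker\kappa$, since $|T_1|$ is odd. The images of $H$ in $Y_A$ and $Y_B$ meet $A$ and $B$ in the special subspaces $A_\omega$ and $B_\omega$. So Lemma~\ref{lem:W} applies again.
\end{proof}

\begin{proposition}\label{prop:genuine}
Every genuine irreducible character of $G$ is monomial.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Theta}, it is enough to induce each genuine $\beta\in\Irr(\widetilde U)$ from a linear character of some $\widetilde H$ such that $V$ is hyperbolic for $H$. Let $\zeta$ be the nontrivial character of $\langle z\rangle$. Choose a constituent $\gamma\times\zeta\times\xi$ of the restriction of $\beta$ to the subgroup $C\times\langle z\rangle\times Y$, which has index two. Its conjugate under $t$ is $\gamma^{-1}\times\zeta\times\xi\kappa$.

Suppose first that these two characters differ, so that $\beta$ is induced from $\gamma\times\zeta\times\xi$. As $Y$ is an M-group, $\beta$ is induced from a linear character of some $\widetilde H$ with $H\leq C\times Y$. The modules $D_1$ and $D_2$ are hyperbolic for $C$ by Lemma~\ref{lem:D}. Hence $V$ is hyperbolic for $C\times Y$.

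Otherwise $\gamma=1$ and $\xi\kappa=\xi$, and $\beta$ is one of the two extensions of $1\times\zeta\times\xi$. Write $\xi=\varphi^Y$, with $\varphi$ a linear character of a subgroup $H_1\leq\ker\kappa$ as in Proposition~\ref{prop:Y}, and let $H=C\langle t\rangle\times H_1$. Then $\widetilde H=C\langle t\rangle\times\langle z\rangle\times H_1$. The two extensions of $1\times\zeta\times\varphi$ to $\widetilde H$ induce to the two extensions of $1\times\zeta\times\xi$, so one of them induces to $\beta$. Finally, $V$ is hyperbolic for $H$ because $W_A$ and $W_B$ are hyperbolic for $H_1$.
\end{proof}

Propositions~\ref{prop:nongenuine} and \ref{prop:genuine} together prove Theorem~\ref{th:Mgroup}.

\section{Passing to a Subgroup}\label{sec:subgroups}

Given a subgroup $T_0$ of $T$, we set
$$U_0=C\langle t\rangle\times J(T_0\times\langle w\rangle),\qquad N=G[U_0].$$
Thus $N$ is the preimage of $T_0$ under the natural surjection $G\to T$. We now show that a suitable failure of Axiom D3 for $T_0$ prevents $N$ from being an M-group.

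\begin{theorem}\label{th:nonmonomial}
Let $Q$ be a normal Hall subgroup of $T_0$ of odd order. Assume that
\begin{enumerate}
\item[1)] $Q$ has a linear character $\lambda$ whose stabilizer in $T_0$ is $Q$;
\item[2)] $Q$ fixes no point of $\Omega$;
\item[3)] for every involution $\rho\in T$, the group $[\rho,Q]$ acts nontrivially on $\Omega$.
\end{enumerate}
Then $N$ has a non-monomial irreducible character of degree $2^{n+1}s^{|\Omega|}|T_0:Q|$.
\end{theorem}

We begin by defining the character. Let $\eta$ and $\hat\eta$ be as in Case 2 of Proposition~\ref{prop:Y}. The group $O=C\times JQ$ is normal in $\widetilde U_0$, and
$$\delta=1_C\times(\hat\eta_{JQ}\cdot\lambda)$$
is an irreducible character of $O$. By hypothesis 1) and Gallagher's theorem, its stabilizer in $\widetilde U_0$ is the normal subgroup
$$I=C\langle t\rangle\times\langle z\rangle\times J(Q\times\langle w^2\rangle).$$
Clearly $\delta$ has a genuine extension to $I$. This extension induces to a character $\beta_0\in\Irr(\widetilde U_0)$ with
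\begin{equation}\label{eq:beta}
\beta_0(1)=2s^{|\Omega|}|T_0:Q|,\qquad[(\beta_0)_O,\delta]=1,\qquad C\leq\ker\beta_0,\qquad Z\not\leq\ker\beta_0.
\end{equation}
We set $\psi=\Theta(\beta_0)\in\Irr(N)$, which has the stated degree. Three lemmas will show that $\psi$ is not monomial.

\begin{lemma}\label{lem:descent}
If $\psi$ is monomial, then $\beta_0$ is induced from a linear character of $\widetilde H$, for some $H\leq U_0$ for which $V$ is hyperbolic.
\end{lemma}

\begin{proof}
Let $\psi=\mu^N$, with $\mu$ a linear character of $M\leq N$. Since $\psi$ is irreducible and genuine, we have $z\in M$ and $\mu(z)=-1$. So $z$ is not a commutator in $M$, and $L=(M\cap E)/\langle z\rangle$ is an isotropic subspace of $V$. It is invariant under the image $H$ of $M$ in $U$.

The character $\mu^{ME}$ of $ME=G[H]$ is irreducible. By Lemma~\ref{lem:Theta}, it equals $\Theta(\beta_1)$ for some $\beta_1\in\Irr(\widetilde H)$ that induces to $\beta_0$. Comparing degrees gives $|V:L|=2^n\beta_1(1)$. It therefore suffices to prove that $\beta_1(1)=1$, for then $L$ is Lagrangian.

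The kernel of an induced character lies in the kernel of the inducing one, so $C\leq\ker\beta_1$ and in particular $C\leq H$. Let $c=c_1c_2$, and choose $m\in M$ represented by a pair $(x,c)$. By Lemma~\ref{lem:D}, $c$ fixes no nonzero vector of $V$. As $c$ has odd order, the same holds for $V/L$. The action of $m$ on the cosets $ME/M$ is the action of $c$ on $V/L$, so it has exactly one fixed point. Hence $|\mu^{ME}(m)|=1$.

On the other hand, representatives of $E/\langle z\rangle$ form a basis of the algebra of matrices of size $2^n$. Conjugation by $x$ permutes the lines they span as $c$ permutes $V$, and it fixes the identity matrix. Its trace is therefore $1$, which says that $\tr(x)^2=1$. It follows that $|\Theta(\beta_1)(m)|=\beta_1(1)$, and so $\beta_1(1)=1$.
\end{proof}

\begin{lemma}\label{lem:shape}
Suppose that $\beta_0$ is induced from a linear character of $\widetilde H$. After replacing $H$ by a conjugate in $U_0$, we have the following.
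\begin{enumerate}
\item[1)] $H$ contains $C$ and $Q$.
\item[2)] $H\cap J$ is the preimage of a $Q$-invariant Lagrangian of $A\oplus B$.
\item[3)] $H$ meets the coset $Jtw^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta_1$ be the linear character. As before, $C\leq H$. The group $Q$ is a Hall subgroup of the solvable group $U_0$, and $|U_0:H|=\beta_0(1)$ is prime to $|Q|$. By Hall's theorem we may assume that $Q\leq H$, which gives 1).

Since $C\times J$ is a normal Sylow $s$-subgroup of $U_0$, (\ref{eq:beta}) shows that $|H\cap J|=s^{|\Omega|+1}$. If $H\cap J$ were nonabelian, its derived subgroup $Z$ would lie in $\ker\beta_1$. Being normal in $\widetilde U_0$, it would then lie in $\ker\beta_0$, contrary to (\ref{eq:beta}). So $H\cap J$ is an abelian subgroup of $J$ of the largest possible order. It is normalized by $Q$, and 2) follows.

For 3), the character of $\widetilde HO$ induced from $\beta_1$ lies over a conjugate $\delta'$ of $\delta$. The stabilizer of $\delta'$ is $I$, because $I$ is normal. Inducing further to $\widetilde U_0$, we find that $\delta'$ occurs in $(\beta_0)_O$ at least $|I:I\cap\widetilde HO|$ times. By (\ref{eq:beta}), this forces $I\leq\widetilde HO$. Thus $H$ meets $CJQtw^2$, and 3) follows from 1), since $Q$ commutes with $tw^2$.
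\end{proof}

\begin{lemma}\label{lem:Lagrangian}
Every $Q$-invariant Lagrangian $L$ of $A\oplus B$ contains a vector $(a,b)$ such that $a$ or $b$ is generic.
\end{lemma}

\begin{proof}
Let $A_L$ and $B_L$ be the projections of $L$, which are $Q$-invariant. If the lemma fails, each lies in a special subspace by (\ref{eq:generic}). A vector of $A$ that annihilates $B_L$ is orthogonal to $L$, and so belongs to $L$. Hence $A_L\supseteq B_L^\perp$.

If $B_L=0$, then $A_L=A$, which lies in no special subspace. We cannot have $B_L=B_\omega$, since $Q$ does not fix $\omega$. So $B_L\subseteq B^\pm_\rho$ for some involution $\rho$ and some choice of sign, and then $A_L\supseteq A_\rho^\mp$.

As $\rho$ has no fixed point on $\Omega$, the space $A^\mp_\rho$ lies in no hyperplane $A_\omega$. Thus $A_L$ lies in an eigenspace of an involution, and comparing dimensions gives $A_L=A_\rho^\mp$. The two-element supports of vectors in this space are exactly the orbits of $\rho$ on $\Omega$. Therefore $Q$ permutes these orbits, which means that $[\rho,Q]$ acts trivially on $\Omega$. This contradicts hypothesis 3).
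\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonmonomial}]
Suppose that $\psi$ is monomial. By Lemma~\ref{lem:descent}, there is a subgroup $H$ as in Lemma~\ref{lem:shape} for which $V$ is hyperbolic. By Lemma~\ref{lem:Lagrangian}, some $y\in H\cap J$ has image $(a,b)$ in $J/Z$ with $a$ or $b$ generic.

Say $a$ is generic, and let $h=c_1y\in H$. By Lemmas~\ref{lem:D} and \ref{lem:W},
$$\tr(h|V)=\tr(c_1|D_1)\tr(a|W_A)+(s-1)\tr(b|W_B)=1.$$
If instead $b$ is generic, the element $h=c_2y$ has trace $1$ in the same way.

Now $Z$ acts trivially on $V$, and every element of $Jtw^2$ inverts $C\times J/Z$. Since $H$ meets this coset, the operator defined by $h$ is conjugate to its inverse under $H$. Lemma~\ref{lem:hyperbolic} gives $\tr(h|V)=0$, a contradiction.
\end{proof}

\section{Normal Subgroups of Prime Index}\label{sec:prime}

It remains to supply a datum to which Theorem~\ref{th:nonmonomial} applies. We do so for every odd prime, and then show that the resulting statement is sharp with respect to abelian Sylow subgroups.

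\subsection{Main Theorem}

\begin{theorem}\label{th:main}
Let $r$ be an odd prime. There exist an M-group $G$ and a characteristic subgroup $N$ of index $r$ such that
\begin{enumerate}
\item[1)] the Sylow $r$-subgroups of $N$ are elementary abelian, of order $r^4$ if $r\equiv1\pmod4$ and of order $r^8$ otherwise;
\item[2)] $N$ has no quotient of order $r$;
\item[3)] $N$ has a non-monomial irreducible character whose degree and determinantal order are prime to $r$.
\end{enumerate}
\end{theorem}

Let $q=r$ if $r\equiv1\pmod4$, and let $q=r^2$ otherwise. Set $K=\F_{q^2}$. Let $R$ be the group of $\F_q$-linear maps of $K$ generated by $\sigma:x\mapsto x^q$ and by the multiplications by those $c$ with $c^{q+1}=\pm1$. It is metacyclic of order $4(q+1)$.

Let $\kappa:R\to\{\pm1\}$ be the determinant over $\F_q$, so that $\kappa(c)=c^{q+1}$ and $\kappa(\sigma)=-1$. Since $q\equiv1\pmod4$, a square root of $-1$ lies in $\F_q$. It defines a central element of $R$ on which $\kappa$ takes the value $-1$.

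\begin{lemma}\label{lem:R}
The stabilizer in $R$ of a nontrivial character of the additive group $K$ has order two, and $\kappa$ is nontrivial on it. There are two characters of $K$ whose stabilizers meet trivially.
\end{lemma}

\begin{proof}
The trace form identifies $K$ with its character group. The action on characters then becomes the action on $K$, twisted by the automorphism of $R$ that fixes $\sigma$ and inverts the multiplications. This automorphism preserves $\kappa$, so we may argue with elements of $K$. The stabilizer of $x\neq0$ is $\{1,x^{1-q}\sigma\}$, and $\kappa(x^{1-q}\sigma)=-1$. Only the identity fixes both vectors of an $\F_q$-basis.
\end{proof}

Let $Q=K\oplus K$, with $R$ acting diagonally. The automorphism $g:(u,v)\mapsto(u+v,v)$ has order $r$ and commutes with $R$. We set
$$T=Q\rtimes(R\times\langle g\rangle),\qquad T_0=Q\rtimes R,$$
and inflate $\kappa$ to $T$. For an $\F_r$-hyperplane $\mathfrak h$ of $K$, the subgroup $Q_{\mathfrak h}=K\oplus\mathfrak h$ is stable under $g$. We let $\Omega$ be the disjoint union, over all such $\mathfrak h$, of the coset spaces $T/Q_{\mathfrak h}\langle g\rangle$.

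\begin{proposition}\label{prop:datum}
The triple $\Psi=(T,\kappa,\Omega)$ is a datum.
\end{proposition}

\begin{proof}
Axiom D1 holds with $T_*=Q$. Axiom D2 holds because the point stabilizers are $r$-groups.

For Axiom D3, let $\tau\in\Irr(T)$ satisfy $\tau\kappa=\tau$, and let $\lambda=(\alpha,\alpha')$ be a character of $Q$ under $\tau$. As $r$ does not divide $|R|$, the stabilizer of $\lambda$ in $R\times\langle g\rangle$ is $\Sigma=R_\lambda\times\langle g\rangle_\lambda$. Extend $\lambda$ to a character $\hat\lambda$ of $Q\Sigma$ that is trivial on $\Sigma$. Then $\tau=(\hat\lambda\pi)^T$ for a unique $\pi\in\Irr(\Sigma)$, and so $\pi\kappa=\pi$. This forces $\kappa$ to be trivial on the centre of $\Sigma$.

By Lemma~\ref{lem:R}, the group $R_\lambda$ is $R$, or has order two with $\kappa$ nontrivial on it, or is trivial. In the first two cases it has a central element with $\kappa=-1$. Hence $R_\lambda=1$, and Lemma~\ref{lem:R} shows that $\alpha\neq1$. Since $\lambda\circ g=(\alpha,\alpha\alpha')$, we conclude that $\Sigma=1$ and $\tau=\lambda^T$.

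Let $\mathfrak h=\ker\alpha$. The restriction of $\lambda$ to $Q_{\mathfrak h}$ is $g$-invariant, so it extends to a linear character $\lambda'$ of $Q_{\mathfrak h}\langle g\rangle$. The character $(\lambda')^{Q\langle g\rangle}$ has degree $r$ and lies over $\lambda$. It therefore equals the irreducible character $\lambda^{Q\langle g\rangle}$. Thus $\tau=(\lambda')^T$, and $Q_{\mathfrak h}\langle g\rangle$ fixes a point of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The group $G=G(\Psi)$ is an M-group by Proposition~\ref{prop:datum} and Theorem~\ref{th:Mgroup}. The preimage $N$ of $T_0$ is normal of index $r$. The kernel of $G\to T$ is a $\{2,s\}$-group, so the Sylow $r$-subgroups of $N$ are isomorphic to $Q$. This gives 1).

Since $-1\in R$, we have $Q=[Q,R]$, so neither $T_0$ nor $N$ has a quotient of order $r$. This gives 2). It also shows that $N=O^r(G)$ is characteristic, and that every character of $N$ has determinantal order prime to $r$.

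For 3), we check the hypotheses of Theorem~\ref{th:nonmonomial} for the normal Sylow subgroup $Q$ of $T_0$. The first follows from Lemma~\ref{lem:R}. The second holds because $Q$ is normal in $T$ and lies in none of the groups $Q_{\mathfrak h}\langle g\rangle$. For the third, the kernel of the action of $Q$ on $\Omega$ is $K\oplus0$. An involution $\rho\in T$ has nontrivial image in $R$, so it acts nontrivially on $Q/(K\oplus0)$. Hence $[\rho,Q]$ is not contained in this kernel.

We obtain a non-monomial irreducible character of $N$ of degree $2^{n+3}s^{|\Omega|}(q+1)$, which is prime to $r$.
\end{proof}

\begin{corollary}
For every integer $m>1$, there is an M-group with a normal subgroup of index $m$ that is not an M-group.
\end{corollary}

\begin{proof}
Let $r$ be a prime dividing $m$. Take $N\leq G$ of index $r$ from Theorem~\ref{th:main} if $r$ is odd, and from \cite{Dade:1973} if $r=2$. Then replace $G$ by its direct product with a cyclic group of order $m/r$.
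\end{proof}

\subsection{Abelian Sylow Subgroups}

In Theorem~\ref{th:main}, a Sylow $r$-subgroup of $G$ is isomorphic to $Q\langle g\rangle$. It has class two and an abelian subgroup of index $r$. Our last result, a short consequence of block theory, shows that it could not have been abelian.

\begin{theorem}\label{th:abelian}
Let $N$ be a subnormal subgroup of an M-group $G$. Assume that $G$ has abelian Sylow $r$-subgroups for every prime $r$ dividing $|G:N|$. Then $N$ is an M-group.
\end{theorem}

We use two standard facts about $r$-blocks. First, if an irreducible character $\mu$ of a subgroup induces to $\chi\in\Irr(G)$, then a defect group of the block of $\mu$ lies in a defect group of the block of $\chi$ \cite[Corollary 6.2 and Lemma 4.13]{Navarro}. Second, if $x$ is central in a defect group of the block of $\chi$, then $\chi(xy)\neq0$ for some $r$-regular $y\in C_G(x)$. The latter is Brauer's theorem on major subsections \cite[(4C)]{Brauer}.

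\begin{proof}
As $G$ is solvable, we may assume by induction that $N$ is normal of prime index $r$. Let $\psi\in\Irr(N)$, and let $\chi=\mu^G$ be an irreducible character over $\psi$, with $\mu$ a linear character of $M\leq G$.

If $M\leq N$, then $\mu^N$ is an irreducible constituent of $\chi_N$. It is conjugate to $\psi$, which is therefore monomial.

Suppose then that $MN=G$, and choose an $r$-element $x\in M\setminus N$. The defect groups of the block of the linear character $\mu$ are the Sylow $r$-subgroups of $M$. So $x$ lies in a defect group of the block of $\chi$, and this group is abelian. Hence $\chi(xy)\neq0$ for some $r$-regular $y$. As $y\in N$, the character $\chi$ does not vanish outside $N$. Since the index is prime, it follows that $\chi_N$ is irreducible. Thus $\psi=\chi_N=(\mu_{M\cap N})^N$ is monomial.
\end{proof}

\end{document}
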